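# A short proof of the Karhunen–Loève decomposition in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bay and Croix decomposed a Gaussian measure on a separable Banach space by repeatedly maximizing the residual variance over the dual unit ball. We give a one-page proof of their theorem, including the exact truncation error and almost sure convergence in norm. The construction is Gram–Schmidt orthogonalization of scalar random variables. The series converges because a ball that misses the centre of a symmetric distribution carries at most half of its mass. The proof uses no tightness, no integrability of the norm, and no convergence theorem for random vectors.

## 1. The theorem

Let $X$ be a real separable Banach space and let $B$ be the closed unit ball of $X^*$. Recall that $X^*$ generates the Borel $\sigma$-algebra of $X$, because the norm is a supremum of countably many functionals.

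Let $\gamma$ be a centred Gaussian measure on $X$. This means that every $f\in X^*$ is a centred, possibly degenerate, normal variable on $(X,\gamma)$. Write $(u,v)=\int uv\,d\gamma$ and $\|u\|_2=(u,u)^{1/2}$.

The *covariance operator* $R:X^*\to X$ is defined by $g(Rf)=(f,g)$. The *Cameron–Martin space* $H$ is the Hilbert space, continuously embedded in $X$, in which $R(X^*)$ is dense and $\langle h,Rf\rangle_H=f(h)$. In particular,
$$
\langle Rf,Rg\rangle_H=(f,g). \tag{1}
$$
We use nothing about $R$ and $H$ beyond these definitions. The appendix verifies that they exist.

**The construction** [1]. Put $R_0=R$. Given $R_n$, let
$$
\lambda_n=\max_{f\in B}f(R_nf).
$$
If $\lambda_n=0$, stop and put $N=n$. Otherwise choose any maximizer $f_n$, and define $h_n\in X$, $e_n\in X^*$ and $R_{n+1}$ by
$$
h_n=\frac{R_nf_n}{\sqrt{\lambda_n}},\qquad
e_n=\frac{f_n-\sum_{k<n}f_n(h_k)e_k}{\sqrt{\lambda_n}},\qquad
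R_{n+1}f=R_nf-f(h_n)h_n .
$$
Put $N=\infty$ if the construction never stops. In the notation of [1], $x_n=h_n/\sqrt{\lambda_n}$, $h_n^*=e_n$ and $x_n^*=\sqrt{\lambda_n}\,e_n$. We write $x\otimes x$ for the operator $f\mapsto f(x)x$.

**Theorem** (Bay–Croix). *The maxima are attained, and the following hold for every choice of maximizers.*

**(a)** *The sequence $(\lambda_n)$ is non-increasing, and it tends to $0$ if $N=\infty$.*

**(b)** *We have $h_n=Re_n$, and $(h_n)_{n<N}$ is an orthonormal basis of $H$.*

**(c)** *Each $x_n$ has norm $1$, and for every finite $n\le N$,*
$$
\Big\|R-\sum_{k<n}\lambda_k\,x_k\otimes x_k\Big\|_{X^*\to X}=\lambda_n .
$$

**(d)** *The $e_n$ are independent $\mathcal N(0,1)$ variables, and*
$$
x=\sum_{n<N}e_n(x)h_n\quad\text{in norm, for $\gamma$-almost every }x.
$$
*For any independent $\mathcal N(0,1)$ variables $\xi_n$, the series $\sum_{n<N}\sqrt{\lambda_n}\,\xi_nx_n$ converges almost surely, and its sum has law $\gamma$.*

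Part (b) is the main result of [1], Theorem 3.6. Parts (a), (c) and (d) are its Lemma 3.5 and Corollaries 3.7 and 3.8. The finite-step statements of its Theorem 3.3 are recovered in Section 4.

## 2. Earlier proofs and what is new

**The basis.** Bay and Croix split the measure at every step and identify the Cameron–Martin space of each residual measure. They use one compactness argument to find the maximizers. To obtain $\lambda_n\to0$ they cite a second compactness result: the unit ball of $H$ is precompact in $X$ [3, Corollary 3.2.4].

The construction is an instance of the greedy algorithm for compact subsets of a Hilbert space [2]. Winkle, Steinwart and Haasdonk [14] develop this viewpoint for Gaussian conditioning, and express the norm of the residual covariance as a squared approximation error.

**The series.** For (d), Bay and Croix cite the general expansion theorem [3, Theorem 3.5.1], which goes back to Jain and Kallianpur [6] and Kuelbs [8]. The shortest proofs of it that I know follow one of two routes.

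- The first uses the Itô–Nisio theorem [5]; see [7, Theorem 3.8] for a recent account. The usual proof of that theorem establishes uniform tightness of the partial sums, deduces convergence in probability, and upgrades this by a maximal inequality.
- The second uses Fernique's theorem to integrate the norm, identifies the partial sums as vector-valued conditional expectations, and applies the vector-valued martingale convergence theorem. See [10], and [12] for a recent use of this method.

**What is new.** The contribution is the proof.

1. The lemma below replaces both routes by one paragraph, which gives almost sure convergence directly. Its only input is Lévy's zero–one law for a single event, which is the special case of martingale convergence for an indicator function. The appendix proves the part of that law that we use. I have not found this argument in the literature.
2. Parts (a)–(c) are proved inside the one space $L^2(\gamma)$, without residual measures or their Cameron–Martin spaces. A single compactness statement, proved here, gives both the maximizers and completeness.

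Several ingredients are old. The characteristic-function argument in Step 1 is the one in [1, Lemma 3.1], applied to differences. Steps 2 and 3 use standard reasoning about greedy algorithms. The reflection in the lemma is the one behind Lévy's inequality. Testing against countably many centres recalls the proof of vector martingale convergence in [11, Chapter V]. On the real line the lemma concerns conditional medians, whose convergence was studied by Tomkins [13].

## 3. The proof

A random vector $T$ is *symmetric* if $T$ and $-T$ have the same law. For increasing $\sigma$-algebras $\mathcal F_n$, let $\mathcal F_\infty$ be the $\sigma$-algebra generated by their union and the null sets. Lévy's zero–one law [4, §4.6] states that $\mathbb P(E\mid\mathcal F_n)\to\mathbf 1_E$ almost surely for every $E\in\mathcal F_\infty$.

**Lemma.** *Let $Z$ and $S_n$ be random vectors in $X$, measurable with respect to $\mathcal F_\infty$ and $\mathcal F_n$ respectively. Suppose that each $T_n=Z-S_n$ is symmetric and independent of $\mathcal F_n$. Then $S_n\to Z$ in norm almost surely.*

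*Proof.* Fix an open ball $U\subset X$. If $s\notin U$, then by convexity $s+T_n$ and $s-T_n$ cannot both lie in $U$. They have the same law, so $\mathbb P(s+T_n\in U)\le\frac12$. By independence,
$$
\mathbb P(Z\in U\mid\mathcal F_n)\le\tfrac12\quad\text{almost surely on }\{S_n\notin U\}.
$$
By Lévy's law, the left side tends to $1$ almost surely on $\{Z\in U\}$. So, outside a null set, $Z\in U$ implies $S_n\in U$ for all large $n$. Apply this to a countable family of balls forming a base of the topology. ∎

### Proof of the theorem

**Step 1. The image of $B$ in $L^2(\gamma)$ is compact.** By a diagonal argument on a countable dense subset of $X$, every sequence in $B$ has a subsequence $(g_j)$ converging pointwise on $X$ to some $g\in B$. By bounded convergence,
$$
\exp\big(-\tfrac12\|g_j-g\|_2^2\big)=\int\cos(g_j-g)\,d\gamma\longrightarrow1 .
$$
Hence $\|g_j-g\|_2\to0$.

**Step 2. The construction is Gram–Schmidt.** Suppose inductively that $e_0,\dots,e_{n-1}$ are orthonormal in $L^2(\gamma)$, that they span $V_n=\operatorname{span}(f_0,\dots,f_{n-1})$, and that $h_k=Re_k$ for $k<n$. Then $f(h_k)=(f,e_k)$, so
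$$
\pi_nf:=f-\sum_{k<n}f(h_k)e_k
$$
is the component of $f\in X^*$ orthogonal to $V_n$. Also $R_n=R\pi_n$. Therefore
$$
g(R_nf)=(\pi_nf,\pi_ng),\qquad
\lambda_n=\max_{f\in B}\|\pi_nf\|_2^2=\max_{f\in B}\operatorname{dist}_{L^2}(f,V_n)^2, \tag{2}
$$
and the maximum is attained by Step 1. If it is positive, then $e_n=\pi_nf_n/\|\pi_nf_n\|_2$ and $h_n=Re_n$, which continues the induction.

By (2) and Cauchy–Schwarz, $|g(R_nf)|\le\lambda_n$ for $f,g\in B$, with equality when $f=g$ is a maximizer. Thus $\|R_n\|=\lambda_n$ and, for $n<N$, $\|x_n\|=\|R_nf_n\|/\lambda_n=1$. This proves (c).

**Step 3. Completeness.** The spaces $V_n$ increase, so $(\lambda_n)$ is non-increasing. For $m<n<N$ we have $f_m\in V_n$, and so
$$
\lambda_n\le\|f_n-f_m\|_2^2 .
$$
If $N=\infty$, then $(f_n)$ has an $L^2$-Cauchy subsequence by Step 1. Hence $\lambda_n\to0$, which proves (a).

By (2), $\|\pi_nf\|_2\le\sqrt{\lambda_n}\,\|f\|$. So, whether $N$ is finite or not,
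$$
f=\sum_{k<N}f(h_k)e_k\quad\text{in }L^2(\gamma),\qquad f\in X^*. \tag{3}
$$
By (1), the vectors $h_k=Re_k$ are orthonormal and $Rf=\sum_{k<N}f(h_k)h_k$ in $H$. Since $R(X^*)$ is dense in $H$, this proves (b).

**Step 4. The series.** Elements of $X^*$ are jointly Gaussian, so mutually orthogonal families of them are independent. In particular, the $e_k$ are independent $\mathcal N(0,1)$ variables. On $(X,\gamma)$ put
$$
Z(x)=x,\qquad S_n(x)=\sum_{k<n}e_k(x)h_k,\qquad\mathcal F_n=\sigma(e_k:k<n).
$$
If $N$ is finite, take $e_k=0$ and $h_k=0$ for $k\ge N$.

For $T_n=Z-S_n$ and $f\in X^*$ we have $f(T_n)=\pi_nf$. These variables form a centred Gaussian family orthogonal to $e_0,\dots,e_{n-1}$. Hence $T_n$ is symmetric and independent of $\mathcal F_n$. By (3), every $f\in X^*$ is $\mathcal F_\infty$-measurable, and therefore so is $Z$. The lemma gives $S_n\to Z$ almost surely.

Finally, $(\xi_k)$ has the same law as $(e_k)$. So $\sum_k\xi_kh_k$ also converges almost surely, and its sum has the law of $Z$, which is $\gamma$. This proves (d). ∎

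The proof is now complete. The remaining sections are supplements.

## 4. The finite-step statements

The assertions of [1, Theorem 3.3] that are not already in the theorem can be read off from Steps 2 and 4. Fix $n<N$.

**Projections.** Since $e_k(h_l)=\delta_{kl}$, the map $S_n$ is a projection onto $\operatorname{span}(h_k:k<n)$. Its kernel is $\bigcap_{k<n}\ker e_k=\bigcap_{k<n}\ker f_k$. On $H$ it is the orthogonal projection, because $e_k(h)=\langle h,h_k\rangle_H$.

From $f_n\circ T_n=\pi_nf_n=x_n^*$ we get
$$
x_n^*=(I-S_n)^*f_n,\qquad S_{n+1}x=S_nx+f_n(x-S_nx)\,x_n .
$$
Thus $S_{n+1}$ is the operator $P_n$ of [1]. Moreover, $f_l(x_k)=(f_l,e_k)/\sqrt{\lambda_k}$ equals $1$ for $k=l$ and $0$ for $k>l$.

**Convolution and conditioning.** By (2), the law $\gamma_n$ of $T_n$ is centred Gaussian with covariance $R_n$. The $n+1$ summands in
$$
x=\sum_{k<n}x_k^*(x)\,x_k+T_nx
$$
are independent, and $x_k^*\sim\mathcal N(0,\lambda_k)$. So $\gamma$ is the convolution of their laws. The conditional law of $x$ given $x_k^*=t_k$ for $k<n$ is $\gamma_n$ translated by $\sum_{k<n}t_kx_k$. Integrating it against $\bigotimes_{k<n}\mathcal N(0,\lambda_k)$ returns $\gamma$.

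**Residual spaces.** The vector $R_nf$ is the orthogonal projection of $Rf$ onto $H_n=\{h_0,\dots,h_{n-1}\}^\perp\subset H$. Hence $R_n(X^*)$ is dense in $H_n$, and $\langle h,R_nf\rangle_H=f(h)$ for $h\in H_n$. So $H_n$ is the Cameron–Martin space of $\gamma_n$.

## 5. Two by-products

**The Itô–Nisio theorem.** The lemma also proves the following implication from [5]. Let $S_n$ be the partial sums of independent symmetric random vectors in $X$, and let $Z$ be a random vector with $f(S_n)\to f(Z)$ in probability for every $f\in X^*$. Then $S_n\to Z$ almost surely.

To see this, let $\mathcal F_n$ be generated by the first $n$ summands. Then $Z$ is $\mathcal F_\infty$-measurable. Since $f(Z-S_n)=\lim_m f(S_m-S_n)$ in probability for every $f$, the vector $Z-S_n$ is symmetric and independent of $\mathcal F_n$. So the lemma applies.

**The possible sequences $(\lambda_n)$.** Bay and Croix observe that $\sum\lambda_n$ can diverge. Step 2 leads to the exact restriction, and to a second proof of $\lambda_n\to0$ that needs no compactness. The bound is of the type given by Sudakov's minoration [9, §3.3], but here it is elementary.

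**Proposition.** *An infinite positive sequence $(\lambda_n)$ is produced by the construction for some $X$ and $\gamma$ if and only if it is non-increasing and $\lambda_n\log n\to0$.*

*Proof.* Suppose the construction produces $(\lambda_n)$, and fix $r>0$. By separability, some ball of radius $r$, with centre $a$, has measure $p>0$. On this ball $|f_k(x)-f_k(a)|\le r$ for all $k$.

Given $f_0,\dots,f_{k-1}$, the variable $f_k$ is normal with variance $\lambda_k$, because $f_k-\sqrt{\lambda_k}\,e_k\in V_k$. For $k<n$ we have $\lambda_k\ge\lambda_n$. So $f_k$ lies in a given interval of length $2r$ with conditional probability at most $1-q_n$, where
$$
q_n=\mathbb P\big(|\xi|>r/\sqrt{\lambda_n}\big)\ge c\exp(-r^2/\lambda_n).
$$
Here $\xi\sim\mathcal N(0,1)$ and $c>0$ is an absolute constant. Thus $p\le(1-q_n)^n\le\exp(-nq_n)$, which gives $r^2/\lambda_n\ge\log n-O(1)$. Hence $\limsup\lambda_n\log n\le r^2$ for every $r>0$.

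Conversely, let $(\lambda_n)$ be non-increasing with $\lambda_n\log n\to0$. By Borel–Cantelli, $(\sqrt{\lambda_k}\,\xi_k)_k$ lies in $c_0$ almost surely. Let $\gamma$ be its law. If $f_0,\dots,f_{n-1}$ are the first $n$ coordinate functionals and $f=(a_k)$ is in the unit ball of $\ell^1$, then
$$
\|\pi_nf\|_2^2=\sum_{k\ge n}\lambda_ka_k^2\le\lambda_n .
$$
Equality holds for the next coordinate functional, so the construction produces $(\lambda_n)$. ∎

## Appendix. The two background facts

These proofs are included to show that no difficulty is hidden in the definitions or in the one cited law.

**Existence of $R$ and $H$.** Step 1 uses neither object, and it gives $\sigma:=\sup_{g\in B}\|g\|_2<\infty$. If $u\in L^2(\gamma)$ vanishes outside a bounded set, the Bochner integral $Ju=\int u(x)\,x\,\gamma(dx)$ exists. It satisfies $g(Ju)=(u,g)$ for $g\in X^*$, so $\|Ju\|\le\sigma\|u\|_2$.

By density, $J$ extends to $L^2(\gamma)$ with the same identity. That identity shows that $J$ is injective on the closure $G$ of $X^*$ in $L^2(\gamma)$. Take $Rf=Jf$ and $H=J(G)$, with the inner product carried over from $G$.

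**The part of Lévy's law that was used.** Let $E\in\mathcal F_\infty$ and $p_n=\mathbb P(E\mid\mathcal F_n)$. The lemma needs only that, almost surely on $E$, $p_n>\frac12$ for all large $n$.

Given $\varepsilon>0$, choose $m$ and $A\in\mathcal F_m$ with $\mathbb P(A\triangle E)<\varepsilon$. Let $\tau$ be the first $n\ge m$ with $p_n\le\frac12$. The disjoint events $A_n=A\cap\{\tau=n\}$ lie in $\mathcal F_n$, so $\mathbb P(A_n)\le2\,\mathbb P(A_n\setminus E)$. Summing over $n\ge m$ gives
$$
\mathbb P(E\cap\{\tau<\infty\})\le\mathbb P(E\setminus A)+2\,\mathbb P(A\setminus E)<2\varepsilon .
$$
Since $\varepsilon$ is arbitrary, $E\cap\{p_n\le\frac12\text{ infinitely often}\}$ is a null set.

## References

1. X. Bay and J.-C. Croix, *Karhunen–Loève decomposition of Gaussian measures on Banach spaces*, arXiv:1704.01448 (2017).
2. P. Binev, A. Cohen, W. Dahmen, R. DeVore, G. Petrova and P. Wojtaszczyk, *Convergence rates for greedy algorithms in reduced basis methods*, SIAM J. Math. Anal. 43 (2011), 1457–1472.
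3. V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.
4. R. Durrett, *Probability: Theory and Examples*, 5th ed., Cambridge University Press, 2019.
5. K. Itô and M. Nisio, *On the convergence of sums of independent Banach space valued random variables*, Osaka J. Math. 5 (1968), 35–48.
6. N. C. Jain and G. Kallianpur, *Norm convergent expansions for Gaussian processes in Banach spaces*, Proc. Amer. Math. Soc. 25 (1970), 890–895.
7. T. Karvonen and R. K. H. Sørensen, *Gaussian processes with sample paths in reproducing kernel Banach spaces*, arXiv:2605.28106 (2026).
8. J. Kuelbs, *Expansions of vectors in a Banach space related to Gaussian measures*, Proc. Amer. Math. Soc. 27 (1971), 364–370.
9. M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
10. R. D. LePage, *Note relating Bochner integrals and reproducing kernels to series expansions on a Gaussian Banach space*, Proc. Amer. Math. Soc. 32 (1972), 285–288.
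11. J. Neveu, *Discrete-Parameter Martingales*, North-Holland, 1975.
12. I. Steinwart, *Conditioning of Banach space valued Gaussian random variables: an approximation approach based on martingales*, arXiv:2404.03453 (2024).
13. R. J. Tomkins, *Convergence properties of conditional medians*, Canad. J. Statist. 6 (1978).
14. D. Winkle, I. Steinwart and B. Haasdonk, *Convergence analysis of a greedy algorithm for conditioning Gaussian random variables*, arXiv:2502.10772 (2025).
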